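\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\AGENT}{\mathbb{A}}
\newcommand{\CONF}{\mathbb{H}}
\newcommand{\SIG}{\mathbb{B}}
\newcommand{\ATOM}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title{A Keller-Type Theorem for Cube Tilings:\\ Common Faces of Dimension $n/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that every tiling of $\RR^n$, $n\geq 2$, by translates of the unit
  cube contains two cubes with a complete common face of dimension at least
  $n/3$. Hence the largest dimension $K_n$ that can be guaranteed, which
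  Lagarias and Shor asked to determine in 1992, tends to infinity and has
  linear order of growth. The proof reads a tiling as a playable game in
  product form. Two agents of such a game cannot both influence each other,
  and we turn this fact into a sharp inequality between ranks of matrices.
\end{abstract}

\noindent\textbf{Keywords.} Cube tilings, Keller's conjecture, playability,
Witsenhausen intrinsic model, quadratic forms.

\section{Introduction}

The study of cube tilings has long been driven by the question of which faces
the cubes are forced to share. Minkowski conjectured, and Haj\'os
proved~\cite{Hajos}, that a lattice tiling of $\RR^n$ by unit cubes contains two
cubes with a complete common facet. In 1930, Keller~\cite{Keller} conjectured
the same for all tilings by translates. This is true for $n\leq 6$
(Perron~\cite{Perron}) and for $n=7$ (Brakensiek, Heule, Mackey and
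Narv\'aez~\cite{BHMN}). It is false for $n\geq 10$ (Lagarias and
Shor~\cite{LS92}) and, in fact, for $n\geq 8$ (Mackey~\cite{Mackey}).

Having refuted the conjecture, Lagarias and Shor asked what remains of
it~\cite[\S3]{LS92}: \emph{determine the largest integer $K_n$ such that every
tiling of $\RR^n$ by unit cubes contains two cubes with a common face of
dimension at least $K_n$.} The results above say that $K_n=n-1$ exactly when
$n\leq 7$. In~\cite{LS94}, Lagarias and Shor constructed tilings which show that
$K_n\leq n-\frac13\sqrt n$. An upper bound requires one tiling, whereas a lower
bound has to hold for all of them, and much less is known in this second
direction. A parity argument shows that every cube shares some complete face
with another cube (see \cite{LS94,KP} and Proposition~\ref{pr:parity}), but this
face may be a single vertex. We know of no earlier proof that $K_n$ tends to
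infinity.

In game theory, Heymann, De~Lara and Chancelier~\cite{HDC} have developed
\emph{games in product form} from Witsenhausen's intrinsic
model~\cite{Witsenhausen}. Their idea is to do without any order of play. One
specifies what each agent knows about the actions of all agents, and one requires
\emph{playability}: every profile of strategies has exactly one outcome.
Properties of a temporal nature are then deduced from playability, by replacing
the strategies of a few agents while the others are left unchanged. For example,
what an agent observes cannot depend on his own strategy~\cite[\S2.3.1]{HDC}.
\medskip

In this paper, we apply this idea to the problem of Lagarias and Shor, and we
prove that
\[
  K_n\geq n/3 \qquad\text{for all } n\geq 2 .
\]
As $K_n\leq n-1$, this settles the order of growth of $K_n$. We do not determine
the best constant. No periodicity or rationality is assumed of the tiling.

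The agents are the $n$ coordinates. A cube tiling defines a playable model, in
which cubes with a common face correspond to configurations that no agent can
tell apart. The model need not admit an order of play. However, once the
strategies of all agents but two are fixed, one of these two comes first. We
express this by an identity $MN=0$ which remains true when the strategies of the
other agents are replaced by noncommuting matrices of indeterminates. The
identity bounds the ranks of $M$ and $N$ from above, and a quadratic form bounds
them from below by a count of pairs of cubes.
\medskip

Sect.~\ref{sec:model} recalls the intrinsic model, in the case of binary actions.
Sect.~\ref{sec:tilings} puts cube tilings in product form. The main results are
stated, and compared with earlier work, in Sect.~\ref{sec:main}. Their proofs
occupy Sect.~\ref{sec:proofs}. The only external result that we use is a lemma of
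Keller, stated in~\S\ref{ss:faces}.

\section{The intrinsic model with binary actions}
\label{sec:model}

We need only a finite case of the model of \cite{Witsenhausen,HDC}, without
Nature. We define it in~\S\ref{ss:model}, illustrate it in~\S\ref{ss:examples},
and characterize playability in~\S\ref{ss:playability}. This section contains no
new result.

\subsection{Binary W-models}
\label{ss:model}

The set of \emph{agents} is $\AGENT=\{1,\ldots,n\}$, with $n\geq1$. Each agent has
the two \emph{actions} $0$ and $1$, so that the \emph{configuration space} is
$\CONF=\{0,1\}^{\AGENT}$. We write $|u|$ for the number of ones in a binary
vector~$u$, and $d(u,v)$ for the Hamming distance.

\begin{definition}
  A \emph{binary W-model} consists, for each agent $a\in\AGENT$, of a finite set
  $\SIG_a$ of \emph{signals} and of a mapping $Z_a:\CONF\to\SIG_a$. We put
  $Z=(Z_a)_{a\in\AGENT}$. The nonempty level sets of $Z$ are called \emph{atoms},
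  and the set of atoms is denoted by~$\ATOM$.
\end{definition}

In the language of~\cite{HDC}, the information field of agent $a$ is the field
generated by~$Z_a$, and $\ATOM$ is the set of atoms of the least upper bound of
these $n$ fields. Thus, two configurations lie in the same atom when the agents
cannot distinguish them even by pooling their information. Only the actions are
binary: the sets $\SIG_a$ may have any finite size.

\subsection{Examples}
\label{ss:examples}

The following three examples are discussed in~\cite[\S2.2, \S2.3.2]{HDC}.

\paragraph{Two simultaneous agents.}
Here $n=2$, and $Z_1$ and $Z_2$ are constant. The only atom is~$\CONF$.

\paragraph{Two ordered agents.}
Here $n=2$, $Z_1$ is constant and $Z_2(u)=u_1$. The atoms are $\{00,01\}$ and
$\{10,11\}$, as nobody observes the last action.

\paragraph{The clapping hand game.}
In this example, due to Witsenhausen, $n=3$ and
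\[
  Z_1(u)=u_2(1-u_3),\qquad Z_2(u)=u_3(1-u_1),\qquad Z_3(u)=u_1(1-u_2).
\]
No signal is constant, so that nobody can play first. The atoms are
$\{010,110\}$, $\{001,011\}$, $\{100,101\}$ and $\{000,111\}$. The last one is
made of two configurations at maximal distance. Our main inequality limits the
number of atoms of this kind.

\subsection{Playability}
\label{ss:playability}

\subsubsection{Playability, words and packings}

A \emph{strategy} of agent $a$ is a mapping $\lambda_a:\SIG_a\to\{0,1\}$.

\begin{definition}[\cite{Witsenhausen,HDC}]
  A binary W-model is \emph{playable} if, for every profile
  $\lambda=(\lambda_a)_{a\in\AGENT}$ of strategies, exactly one $u\in\CONF$
  satisfies the closed-loop equations
  \begin{equation}
    u_a=\lambda_a\bigl(Z_a(u)\bigr),\qquad \forall a\in\AGENT .
    \label{eq:loop}
  \end{equation}
\end{definition}

Let $C\subset\AGENT$. A \emph{word} on $C$ is a pair $w=(b,u)$ with
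$b\in\prod_{c\in C}\SIG_c$ and $u\in\{0,1\}^C$. An agent $c\in C$
\emph{separates} the words $(b,u)$ and $(b',u')$ if $b_c=b'_c$ and $u_c\neq u'_c$.
Two words are \emph{exclusive} if some agent separates them. A \emph{packing} is
a set of pairwise exclusive words.

We introduce one indeterminate $\xi_{a,\beta}$ for each $a\in\AGENT$ and
$\beta\in\SIG_a$. With a word $w=(b,u)$ on $C$, and with a set $S$ of such words,
we associate the real polynomials
\begin{equation}
  f_w=\prod_{c\in C}\frac{1+(-1)^{u_c}\xi_{c,b_c}}{2},
  \qquad f_S=\sum_{w\in S}f_w .
  \label{eq:poly}
\end{equation}
Each configuration $u\in\CONF$ defines the word $w(u)=(Z(u),u)$ on $\AGENT$. The
following characterization is standard in other languages; see \cite{CS,LS92} for
tilings and \cite{SW,BDW} for unique sink orientations.

\begin{proposition}
  \label{pr:playable}
  For a binary W-model, the following are equivalent:
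  \begin{enumerate}
  \item[(i)] the model is playable;
  \item[(ii)] the words $w(u)$, $u\in\CONF$, are pairwise exclusive;
  \item[(iii)] the polynomial identity $\sum_{u\in\CONF}f_{w(u)}=1$ holds.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Profiles correspond bijectively to assignments of values $\pm1$ to the
  indeterminates, by $\xi_{a,\beta}=(-1)^{\lambda_a(\beta)}$. At such a point,
  $f_{w(u)}$ equals $1$ if $u$ solves~\eqref{eq:loop}, and $0$ otherwise. A
  multilinear polynomial is determined by its values at these points. Hence (i)
  and (iii) are equivalent.

  Two configurations solve~\eqref{eq:loop} for a common profile if and only if
  their words are not exclusive. Thus (ii) says that every profile has at most
  one solution. Each of the $2^n$ configurations is a solution for a fraction
  $2^{-n}$ of the profiles, so that the mean number of solutions is one. Hence
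  (i) and (ii) are equivalent.
\end{proof}

Exclusive words have distinct action vectors. Therefore, every packing of $2^n$
words on $\AGENT$ is of the form $\{w(u)\mid u\in\CONF\}$ for a playable binary
W-model.

\subsubsection{An example with many distant pairs: the ring model}
\label{sss:ring}

The next example follows the circulant codes of Lagarias and Shor~\cite{LS94}. It
will show that our inequality is sharp.

Let $n\geq3$ be odd. Indices are read modulo $n$, and signals and actions are
computed modulo~$2$. For $b\in\{0,1\}^n$, put $Q(b)=\sum_a b_ab_{a+1}$. With
$\mathbf 1=(1,\ldots,1)$, we have $Q(b+\mathbf 1)=Q(b)+1$, so that $Q$ has
$2^{n-1}$ zeros. For each zero $b$, consider the two words
\[
  w^+(b)=\bigl(b,(b_{a-1})_{a}\bigr),\qquad
  w^-(b)=\bigl(b,(1+b_{a+1})_{a}\bigr).
\]
If $b\neq b'$ are zeros, the set of agents where they agree is neither empty nor
the whole ring. It thus contains an agent whose predecessor is outside it, and
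this agent separates $w^+(b)$ and $w^+(b')$. Using successors, we see that
$w^-(b)$ and $w^-(b')$ are exclusive too. Finally, for any zeros $b$ and $b'$, the
number of agents that separate $w^+(b)$ and $w^-(b')$ is, modulo~$2$,
\[
  \sum_a(1+b_a+b'_a)(1+b_{a-1}+b'_{a+1})=n+Q(b)+Q(b')=1 .
\]
We have obtained a packing of $2^n$ words, hence a playable model.

All its atoms have two elements. In the atom with signals $b$, the two actions of
agent $a$ differ if and only if $b_{a-1}=b_{a+1}$. This condition holds for half
of all binary vectors, and it is invariant under $b\mapsto b+\mathbf 1$. Therefore,
\emph{for each agent, the two actions differ in exactly $2^{n-2}$ atoms.}

\section{Cube tilings in product form}
\label{sec:tilings}

We fix the geometric vocabulary in~\S\ref{ss:faces}. Then,
in~\S\ref{ss:dictionary}, we attach a playable model to a tiling and a point of
space.

\subsection{Cube tilings and common faces}
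\label{ss:faces}

\begin{definition}
  A \emph{cube tiling} is a set $T\subset\RR^n$ such that the cubes $t+[0,1]^n$,
  $t\in T$, cover $\RR^n$ and have pairwise disjoint interiors. Two distinct
  cubes $t+[0,1]^n$ and $t'+[0,1]^n$ have a \emph{common face of dimension $k$} if
  $t-t'$ belongs to $\{-1,0,1\}^n$ and has exactly $k$ zero coordinates.
\end{definition}

The last condition means that the intersection of the two cubes is a complete
$k$-dimensional face of each. In a cube tiling, the half-open cubes $t+[0,1)^n$
form a partition of $\RR^n$. Indeed, the tiling is locally finite, and a point $y$
lies in $t+[0,1)^n$ if and only if $y+\varepsilon\mathbf 1$ lies in $t+(0,1)^n$
for all small $\varepsilon>0$. We use the following classical fact.

\begin{lemma}[Keller \cite{Keller}]
  \label{le:keller}
  If $t$ and $t'$ are distinct elements of a cube tiling, then $t_a-t'_a$ is a
  nonzero integer for some coordinate $a$.
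\end{lemma}

\subsection{The W-model of a tiling}
\label{ss:dictionary}

Let $T$ be a cube tiling and let $y\in\RR^n$. For $u\in\CONF$, let $t(u)$ be the
element of $T$ whose half-open cube contains $y+u$. A half-open unit cube contains
only one point of $y+\ZZ^n$, so that the $2^n$ cubes $t(u)+[0,1]^n$ are distinct.
We call them the \emph{cubes at~$y$}. The signal of agent $a$ is the position of
$y+u$ inside its cube, along coordinate~$a$:
\begin{equation}
  Z_a(u)=y_a+u_a-t_a(u)\in[0,1),\qquad \SIG_a=Z_a(\CONF).
  \label{eq:signal}
\end{equation}

\begin{proposition}
  \label{pr:dictionary}
  The binary W-model~\eqref{eq:signal} is playable. For $u\neq v$, the cubes
  $t(u)+[0,1]^n$ and $t(v)+[0,1]^n$ have a common face if and only if $u$ and $v$
  lie in the same atom. In that case, the face has dimension $n-d(u,v)$.
\end{proposition}

\begin{proof}
  We have $t_a(u)-t_a(v)=(u_a-v_a)-(Z_a(u)-Z_a(v))$ and $|Z_a(u)-Z_a(v)|<1$. Hence
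  $t_a(u)-t_a(v)$ is an integer if and only if $Z_a(u)=Z_a(v)$, and it then equals
  $u_a-v_a$. This proves the assertions on faces. It also shows that the coordinate
  given by Lemma~\ref{le:keller} separates $w(u)$ and $w(v)$, so that the model is
  playable by Proposition~\ref{pr:playable}.
\end{proof}

\section{The face-sharing theorem}
\label{sec:main}

By Proposition~\ref{pr:dictionary}, we are looking for two nearby configurations
in the same atom. In~\S\ref{ss:imbalance}, we introduce a quantity that measures,
agent by agent, how far apart the two elements of a pair are. The main results
follow in~\S\ref{ss:results}.

\subsection{Imbalance in playable W-models}
\label{ss:imbalance}

\begin{definition}
  The \emph{imbalance} of agent $a$ in the atom $F\in\ATOM$ is
  \[
    \iota_a(F)=\Bigl|\sum_{u\in F,\ u_a=0}(-1)^{|u|}\Bigr| .
  \]
\end{definition}

The first assertion below is known for cube tilings; see \cite{LS94,KP}.

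\begin{proposition}
  \label{pr:parity}
  In a playable binary W-model, every atom $F$ satisfies
  $\sum_{u\in F}(-1)^{|u|}=0$, and hence has even cardinality. If $F=\{u,v\}$, then
  $\iota_a(F)=1$ when $u_a\neq v_a$, and $\iota_a(F)=0$ otherwise.
\end{proposition}

\begin{proof}
  Let $b$ be the value of $Z$ on $F$. The coefficient of
  $\prod_{a\in\AGENT}\xi_{a,b_a}$ in $\sum_{u\in\CONF} f_{w(u)}$ is
  $2^{-n}\sum_{u\in F}(-1)^{|u|}$. It vanishes by Proposition~\ref{pr:playable}.
  If $F=\{u,v\}$, it follows that $|u|$ and $|v|$ have opposite parities, which
  gives the value of $\iota_a(F)$.
\end{proof}

\subsection{Main results}
\label{ss:results}

\subsubsection{An inequality for any two agents}

With two ordered agents, the second one has imbalance one in every atom, and the
first one has imbalance zero. The first theorem says that no two agents of a
playable model have a larger total imbalance, per configuration, than these two.

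\begin{theorem}[Two-agent inequality]
  \label{th:two}
  Consider a playable binary W-model with $n\geq2$ agents. For any two distinct
  agents $i$ and $j$, we have
  \begin{equation}
    \sum_{F\in\ATOM}\bigl(\iota_i(F)+\iota_j(F)\bigr)\leq 2^{n-1}.
    \label{eq:two}
  \end{equation}
  Consequently, summing over the atoms with exactly two elements, we have
  \begin{equation}
    \sum_{\{u,v\}\in\ATOM}d(u,v)\leq n\,2^{n-2}.
    \label{eq:mean}
  \end{equation}
\end{theorem}

Both inequalities are sharp for every odd $n\geq 3$: by
Proposition~\ref{pr:parity}, the ring model of~\S\ref{sss:ring} gives equality
in~\eqref{eq:mean}, and in~\eqref{eq:two} for all pairs of agents at once.

The closest earlier work that we know is that of Kisielewicz and
Przes{\l}awski~\cite{KP}. They use signed counts of words with given signals,
which they call indices, to prove rigidity theorems, among them a conjecture
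of~\cite{LS94}. Such a theorem says that certain packings are determined by the
region that they cover. Imbalances are signed counts of the same kind. The
difference is that we use them to bound a rank from below
(Lemma~\ref{le:lower}), which gives information also on packings that cover
different regions.

\subsubsection{Large common faces in every cube tiling}

\begin{theorem}[Face-sharing theorem]
  \label{th:faces}
  Let $n\geq2$, let $T$ be a cube tiling of $\RR^n$, and let $y\in\RR^n$.
  \begin{enumerate}
  \item[(a)] More than $3/16$ of the $2^n$ cubes at $y$ have a common face of
    dimension at least $n/3$ with another cube at $y$. In particular,
    \[
      K_n\geq\lceil n/3\rceil .
    \]
  \item[(b)] Suppose that no cube at $y$ has a common face with two other cubes
    at $y$. Then the cubes at $y$ fall into $2^{n-1}$ pairs with a common face, and
    the mean dimension of these faces is at least $n/2$.
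  \end{enumerate}
\end{theorem}

The positive results of \cite{Hajos} and \cite{Perron,BHMN} provide a common
facet, for lattices and for $n\leq7$ respectively. Theorem~\ref{th:faces} provides
a smaller face, but for all tilings, in all dimensions $n\geq 2$, and for a fixed
proportion of the cubes at every point. Part~(b) applies to the periodic tilings
that are called $2$-extremal in \cite{LS94,KP}.

\section{Proofs of the main results}
\label{sec:proofs}

Theorem~\ref{th:two} is proved in~\S\ref{ss:prooftwo}, and Theorem~\ref{th:faces}
is deduced from it in~\S\ref{ss:prooffaces}.

\subsection{Proof of Theorem~\ref{th:two}}
\label{ss:prooftwo}

The argument has four lemmata and a conclusion:
\begin{enumerate}
\item Lemma~\ref{le:rep} represents packings by projections over a field of
  rational functions;
\item Lemma~\ref{le:lower} bounds from below the rank of a difference of two such
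  projections;
\item Lemma~\ref{le:first} derives from playability an identity $MN=0$ between two
  such differences;
\item Lemma~\ref{le:upper} deduces an upper bound on $\rank M+\rank N$;
\item comparing the two bounds gives the theorem.
\end{enumerate}

We fix a set $C\subset\AGENT$ of $m$ agents. It may be empty, in which case empty
products and empty tensor products equal~$1$. Let $\KK$ be the field of real
rational functions in independent indeterminates $\kappa_{c,\beta}$, for $c\in C$
and $\beta\in\SIG_c$. The substitution
$\kappa_{c,\beta}\mapsto\kappa_{c,\beta}^{-1}$, made for all $(c,\beta)$, is an
involutive automorphism of $\KK$. For a matrix $A$ over $\KK$, we denote by
$A^{\top}$ its transpose, and by $A^*$ the matrix obtained by applying the
automorphism to the entries of $A^{\top}$. We say that $A$ is self-adjoint if
$A^*=A$. All ranks and dimensions are taken over $\KK$.

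For a word $w=(b,u)$ on $C$, we put
\[
  x_w=\bigotimes_{c\in C}\begin{pmatrix}1\\(-1)^{u_c}\kappa_{c,b_c}\end{pmatrix}
  \in\KK^{2^m},
  \qquad
  \kappa^b=\prod_{c\in C}\kappa_{c,b_c}.
\]
For a packing $S$ on $C$, we let $V_S$ be the span of the vectors $x_w$, $w\in S$.
Finally, we put
\[
  P_S=2^{-m}\sum_{w\in S}x_wx_w^*,
  \qquad
  J=\bigotimes_{c\in C}\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Representing exclusive words by orthogonal product vectors is familiar in quantum
information; see for instance~\cite{KB}. What matters here is that the vectors are
orthogonal for two forms at once. The first form is definite, and the second one
records the signals.

\begin{lemma}[Matrix representation]
  \label{le:rep}
  The following properties hold.
  \begin{enumerate}
  \item[(a)] For a word $w=(b,u)$, we have $x_w^*x_w=2^m$ and
    $x_w^{\top}Jx_w=(-1)^{|u|}\kappa^b$. For exclusive words $w$ and $w'$, we have
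    $x_w^*x_{w'}=0$ and $x_w^{\top}Jx_{w'}=0$.
  \item[(b)] If $v\in\KK^{2^m}$ and $v^*v=0$, then $v=0$.
  \item[(c)] For a packing $S$, the matrix $P_S$ is a self-adjoint idempotent with
    image $V_S$. Its rank and its trace equal $|S|$. If every word of $S$ is
    exclusive with every word of a packing $S'$, then $P_SP_{S'}=0$.
  \item[(d)] If packings $S_k$ and real numbers $r_k$ satisfy
    $\sum_k r_kf_{S_k}=0$, then $\sum_k r_kP_{S_k}=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Both forms are products over the agents. Consider an agent at which the two
  factors are $(1,\epsilon\kappa)^{\top}$ and $(1,\epsilon'\kappa)^{\top}$, with the
  same indeterminate $\kappa$ and with signs $\epsilon,\epsilon'$. He contributes
  $1+\epsilon\epsilon'$ to the first form and $(\epsilon+\epsilon')\kappa/2$ to the
  second. All four formulas follow.

  (b) After multiplying $v$ by a nonzero scalar, we may assume that its entries are
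  polynomials. Then $v^*v$ is a Laurent polynomial, whose constant term is the sum
  of the squares of all coefficients of all entries of $v$.

  (c) By~(a), the vectors $x_w$, $w\in S$, are pairwise orthogonal for the first
  form and satisfy $x_w^*x_w=2^m$. Hence they are linearly independent and fixed by
  $P_S$, and each matrix $2^{-m}x_wx_w^*$ has trace one. The last assertion also
  follows from~(a).

  (d) Put
  \[
    X_{c,\beta}=\begin{pmatrix}0&\kappa_{c,\beta}^{-1}\\
      \kappa_{c,\beta}&0\end{pmatrix},
    \qquad\text{so that}\qquad
    2^{-m}x_wx_w^*=\bigotimes_{c\in C}\frac{I+(-1)^{u_c}X_{c,b_c}}{2}.
  \]
  Consider the monomials $\prod_{c\in D}\xi_{c,\beta_c}$, where $D\subset C$. Send
  each of them to the tensor product whose factor is $X_{c,\beta_c}$ for $c\in D$
  and $I$ for $c\notin D$. This defines a real linear mapping on their span.
  By~\eqref{eq:poly}, it sends $f_w$ to $2^{-m}x_wx_w^*$, hence $f_S$ to $P_S$.
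\end{proof}

For a packing $S$ on $C$ and for $b\in\prod_{c\in C}\SIG_c$, we define the signed
count
\[
  \sigma_S(b)=\sum_{u\,:\,(b,u)\in S}(-1)^{|u|}.
\]
The next lemma is the main technical step. The leading-term argument in its proof
is an elementary case of Springer's theorem on quadratic forms over valued
fields~\cite{Springer}.

\begin{lemma}[Lower bound on the rank]
  \label{le:lower}
  For any two packings $S$ and $S'$ on $C$,
  \[
    \rank(P_S-P_{S'})\geq\sum_b\bigl|\sigma_S(b)-\sigma_{S'}(b)\bigr| .
  \]
\end{lemma}

\begin{proof}
  Let $r$ denote the right-hand side. We work in the disjoint union of $S$ and $S'$,
  so that a word that lies in both is counted twice. We give a member $w=(b,u)$ the
  sign $(-1)^{|u|}$ if it comes from $S$, and the sign $-(-1)^{|u|}$ if it comes
  from $S'$. The signs of the members with signals $b$ add up to
  $\sigma_S(b)-\sigma_{S'}(b)$. Let $\epsilon_b$ be the more frequent sign among
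  them, with $\epsilon_b=1$ in case of a tie, and let $R_b$ be the set of members
  with signals $b$ and sign $\epsilon_b$. The union $R$ of the sets $R_b$ satisfies
  \begin{equation}
    2|R|=|S|+|S'|+r .
    \label{eq:sizeR}
  \end{equation}

  First, we show that the vectors $x_w$, $w\in R$, are linearly independent. A
  linear relation between them can be written as
  \[
    \sum_{w\in R\cap S}\alpha_wx_w=\sum_{w\in R\cap S'}\alpha_wx_w ,
  \]
  where, after clearing denominators, the $\alpha_w$ are real polynomials. We apply
  the quadratic form $v\mapsto v^{\top}Jv$ to both sides. As $S$ and $S'$ are
  packings, there are no cross terms, by Lemma~\ref{le:rep}(a). Subtracting the two
  results, we get
  \begin{equation}
    \sum_b\epsilon_b\,\kappa^b\sum_{w\in R_b}\alpha_w^2=0 .
    \label{eq:springer}
  \end{equation}
  Order the monomials lexicographically. Suppose that the $\alpha_w$, $w\in R_b$, are
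  not all zero, and let $\mu_b$ be the largest of their leading monomials. The
  coefficient of $\mu_b^2$ in $\sum_{w\in R_b}\alpha_w^2$ is a nonempty sum of squares
  of nonzero real numbers. Hence the term of index $b$ in~\eqref{eq:springer} is
  nonzero, with leading monomial $\kappa^b\mu_b^2$. The indeterminates that have an
  odd exponent in this monomial are exactly the $\kappa_{c,b_c}$, $c\in C$, and they
  determine $b$. Thus the nonzero terms of~\eqref{eq:springer} have pairwise distinct
  leading monomials, and the largest of these cannot cancel. It follows that all
  $\alpha_w$ vanish. We have proved that
  \begin{equation}
    \dim(V_S+V_{S'})\geq|R| .
    \label{eq:dimsum}
  \end{equation}

  Second, we show that the kernel of the restriction of $P_S-P_{S'}$ to $V_S+V_{S'}$
  is contained in $V_S\cap V_{S'}$. Let $v$ be in this kernel, and put
  $z=P_Sv=P_{S'}v$. Then $z\in V_S\cap V_{S'}$, and both $P_S$ and $P_{S'}$ annihilate
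  $v-z$. As these matrices are self-adjoint, we have $h^*(v-z)=0$ for all
  $h\in V_S+V_{S'}$. Taking $h=v-z$ and using Lemma~\ref{le:rep}(b), we get $v=z$.

  Therefore, by~\eqref{eq:dimsum} and~\eqref{eq:sizeR},
  \begin{align*}
    \rank(P_S-P_{S'})
    &\geq\dim(V_S+V_{S'})-\dim(V_S\cap V_{S'})\\
    &=2\dim(V_S+V_{S'})-|S|-|S'|\ \geq\ r . \qedhere
  \end{align*}
\end{proof}

We now bring in playability. For the rest of~\S\ref{ss:prooftwo}, we consider a
playable binary W-model and two distinct agents $i$ and $j$, and we take
$C=\AGENT\setminus\{i,j\}$. For signals $\beta\in\SIG_i$, $\gamma\in\SIG_j$ and
actions $p,q\in\{0,1\}$, let $S^{\beta\gamma}_{pq}$ be the set of restrictions to $C$
of the words $w(u)$ such that
\begin{equation}
  Z_i(u)=\beta,\qquad u_i=p,\qquad Z_j(u)=\gamma,\qquad u_j=q .
  \label{eq:corner}
\end{equation}
Two distinct words that satisfy~\eqref{eq:corner} are exclusive, and neither $i$ nor
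$j$ separates them. Hence their restrictions to $C$ are exclusive, and in particular
distinct. Thus each $S^{\beta\gamma}_{pq}$ is a packing, and
\begin{equation}
  \sum_{\beta,\gamma,p,q}\bigl|S^{\beta\gamma}_{pq}\bigr|=2^n .
  \label{eq:total}
\end{equation}
We write $f^{\beta\gamma}_{pq}$ and $P^{\beta\gamma}_{pq}$ for the polynomial and the
projection of this packing, and we define
\[
  M^{\beta\gamma}=P^{\beta\gamma}_{00}-P^{\beta\gamma}_{01},
  \qquad
  N^{\beta\gamma}=P^{\beta\gamma}_{00}-P^{\beta\gamma}_{10}.
\]

These objects have the following meaning. As in the partial solution maps
of~\cite[\S2.3.1]{HDC}, let $i$ and $j$ play the constant strategies $p$ and $q$. As a
function of the strategies of the other agents, $f^{\beta\gamma}_{pq}$ is the
indicator of the event that $i$ and $j$ receive the signals $\beta$ and $\gamma$. So
$M^{\beta\gamma}$ records the effect of the action of $j$ on these signals, and
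$N^{\beta\gamma}$ the effect of the action of~$i$. Equation~\eqref{eq:invariance} below
is the matrix form of the invariance property of~\cite{HDC}: the signal of $i$ does not
depend on his own strategy. Equation~\eqref{eq:MN} is the matrix form of the fact that
one of two agents comes first. A decomposition in a similar spirit is known for
two-party unitary quantum processes~\cite{BLO,YQSM}.

\begin{lemma}[No mutual influence]
  \label{le:first}
  For all $\beta\in\SIG_i$ and $\gamma\in\SIG_j$, we have
  \begin{align}
    P^{\beta\gamma}_{00}+P^{\beta\gamma}_{11}
    &=P^{\beta\gamma}_{01}+P^{\beta\gamma}_{10},
      \label{eq:square}\\
    \sum_{\gamma'\in\SIG_j}N^{\beta\gamma'}&=0,
      \label{eq:invariance}\\
    M^{\beta\gamma}N^{\beta\gamma}&=0 .
      \label{eq:MN}
  \end{align}
\end{lemma}

\begin{proof}
  By Proposition~\ref{pr:playable}(iii), we have the polynomial identity
  \[
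    \sum_{\beta,\gamma,p,q}
    \bigl(1+(-1)^p\xi_{i,\beta}\bigr)\bigl(1+(-1)^q\xi_{j,\gamma}\bigr)
    f^{\beta\gamma}_{pq}=4 .
  \]
  We regard the left-hand side as a polynomial in the indeterminates of $i$ and $j$,
  which do not occur in the $f^{\beta\gamma}_{pq}$. The coefficient of the monomial
  $\xi_{i,\beta}\xi_{j,\gamma}$ gives
  \[
    f^{\beta\gamma}_{00}-f^{\beta\gamma}_{01}-f^{\beta\gamma}_{10}+f^{\beta\gamma}_{11}=0 .
  \]
  Using this, the coefficient of the monomial $\xi_{i,\beta}$ gives
  \[
    0=\sum_{\gamma'}\bigl(f^{\beta\gamma'}_{00}+f^{\beta\gamma'}_{01}
    -f^{\beta\gamma'}_{10}-f^{\beta\gamma'}_{11}\bigr)
    =2\sum_{\gamma'}\bigl(f^{\beta\gamma'}_{00}-f^{\beta\gamma'}_{10}\bigr).
  \]
  Lemma~\ref{le:rep}(d) turns these two identities into~\eqref{eq:square}
  and~\eqref{eq:invariance}.

  Now let $\gamma'\neq\gamma$ and $p,q,q'\in\{0,1\}$. A word of $S^{\beta\gamma}_{pq}$
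  and a word of $S^{\beta\gamma'}_{pq'}$ are the restrictions of two distinct, hence
  exclusive, words $w(u)$ and $w(u')$. Agent $i$ does not separate the latter, because
  his actions are equal. Agent $j$ does not either, because his signals differ. So an
  agent of $C$ separates them, and Lemma~\ref{le:rep}(c) gives
  \begin{equation}
    P^{\beta\gamma}_{pq}P^{\beta\gamma'}_{pq'}=0 .
    \label{eq:orth}
  \end{equation}
  By~\eqref{eq:square}, the matrix $M^{\beta\gamma}$ is also equal to
  $P^{\beta\gamma}_{10}-P^{\beta\gamma}_{11}$. Using both expressions of
  $M^{\beta\gamma}$, and then~\eqref{eq:orth}, we obtain
  \[
    M^{\beta\gamma}N^{\beta\gamma'}
    =\bigl(P^{\beta\gamma}_{00}-P^{\beta\gamma}_{01}\bigr)P^{\beta\gamma'}_{00}
    -\bigl(P^{\beta\gamma}_{10}-P^{\beta\gamma}_{11}\bigr)P^{\beta\gamma'}_{10}=0,
    \qquad\forall\gamma'\neq\gamma .
  \]
  Hence, multiplying~\eqref{eq:invariance} on the left by $M^{\beta\gamma}$
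  gives~\eqref{eq:MN}.
\end{proof}

\begin{lemma}[Upper bound on the ranks]
  \label{le:upper}
  For all $\beta\in\SIG_i$ and $\gamma\in\SIG_j$,
  \[
    \rank M^{\beta\gamma}+\rank N^{\beta\gamma}
    \leq\frac12\sum_{p,q}\bigl|S^{\beta\gamma}_{pq}\bigr| .
  \]
\end{lemma}

\begin{proof}
  We drop the superscripts. The matrices $M$ and $N$ are self-adjoint and $MN=0$, so
  that $NM=0$ as well.

  If $v=Mh=Nh'$, then $v^*v=h^*MNh'=0$, and so $v=0$ by Lemma~\ref{le:rep}(b). Thus
  $\im M\cap\im N=\{0\}$.

  If $M^2h=0$, then $(Mh)^*(Mh)=0$, and so $Mh=0$. Hence $M^2$ and $M$ have the same
  rank, and therefore the same image. As $M^2=(M+N)M$, we get $\im M\subset\im(M+N)$.
  In the same way, $\im N\subset\im(M+N)$.

  By~\eqref{eq:square}, we have $M+N=P_{00}-P_{11}$. It follows that
  \[
    \rank M+\rank N\leq\rank(P_{00}-P_{11})\leq|S_{00}|+|S_{11}| .
  \]
  Finally, taking traces in~\eqref{eq:square} gives
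  $|S_{00}|+|S_{11}|=|S_{01}|+|S_{10}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
  Let $F$ be an atom, on which $i$ receives the signal $\beta$, $j$ receives the signal
  $\gamma$, and the agents of $C$ receive the signals $b$. By the definition of the
  packings $S^{\beta\gamma}_{pq}$,
  \[
    \sigma_{S^{\beta\gamma}_{pq}}(b)
    =(-1)^{p+q}\sum_{u\in F,\ u_i=p,\ u_j=q}(-1)^{|u|}.
  \]
  Therefore
  \[
    \iota_i(F)=\bigl|\sigma_{S^{\beta\gamma}_{00}}(b)-\sigma_{S^{\beta\gamma}_{01}}(b)\bigr|,
    \qquad
    \iota_j(F)=\bigl|\sigma_{S^{\beta\gamma}_{00}}(b)-\sigma_{S^{\beta\gamma}_{10}}(b)\bigr| .
  \]
  Distinct atoms have distinct triples $(\beta,\gamma,b)$. Hence
  \begin{align*}
    \sum_{F\in\ATOM}\bigl(\iota_i(F)+\iota_j(F)\bigr)
    &\leq\sum_{\beta,\gamma}\bigl(\rank M^{\beta\gamma}+\rank N^{\beta\gamma}\bigr)
      \tag{by Lemma~\ref{le:lower}}\\
    &\leq\frac12\sum_{\beta,\gamma,p,q}\bigl|S^{\beta\gamma}_{pq}\bigr|
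      \tag{by Lemma~\ref{le:upper}}\\
    &=2^{n-1}.
      \tag{by~\eqref{eq:total}}
  \end{align*}
  This is~\eqref{eq:two}. Averaging it over all pairs $\{i,j\}$ gives
  $\sum_{F\in\ATOM}\sum_{a\in\AGENT}\iota_a(F)\leq n\,2^{n-2}$. By
  Proposition~\ref{pr:parity}, an atom $\{u,v\}$ contributes $d(u,v)$ to this sum. The
  other atoms contribute nonnegative terms, and~\eqref{eq:mean} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:faces}}
\label{ss:prooffaces}

Theorem~\ref{th:two} deals with the atoms that have two elements, and the pigeonhole
principle deals with the larger ones. We call a configuration $u$ \emph{isolated} if
$d(u,v)>2n/3$ for every other configuration $v$ of its atom.

\begin{lemma}[Isolated configurations]
  \label{le:isolated}
  In a playable binary W-model with $n\geq2$ agents, more than $\frac3{16}2^n$
  configurations are not isolated.
\end{lemma}

\begin{proof}
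  Call an atom \emph{distant} if it has exactly two elements, at distance greater than
  $2n/3$. By~\eqref{eq:mean}, there are fewer than $\frac38 2^n$ distant atoms. So more
  than $\frac14 2^n$ configurations lie in the other atoms. It suffices to show that, in
  each of these atoms, at least three quarters of the elements are not isolated.

  If such an atom has two elements, neither is isolated. Otherwise, it has at least four
  elements, by Proposition~\ref{pr:parity}. For any three configurations $u,v,v'$, we have
  \[
    d(u,v)+d(u,v')+d(v,v')\leq2n ,
  \]
  because each coordinate contributes $0$ or $2$. If the atom contained two isolated
  elements $u$ and $v$ then, for any third element $v'$, all three distances would exceed
  $2n/3$. This is impossible, so the atom contains at most one isolated element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:faces}]
  We consider the playable model of Proposition~\ref{pr:dictionary}.

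  (a) If $u$ is not isolated, its atom contains some $v\neq u$ with $d(u,v)\leq2n/3$. The
  corresponding cubes have a common face of dimension $n-d(u,v)\geq n/3$. We conclude by
  Lemma~\ref{le:isolated}.

  (b) The assumption says that every atom has at most two elements. By
  Proposition~\ref{pr:parity}, there are then exactly $2^{n-1}$ atoms, each with two
  elements. By~\eqref{eq:mean}, the mean of $d(u,v)$ over these atoms is at most $n/2$. So
  the mean of the dimensions $n-d(u,v)$ is at least $n/2$.
\end{proof}

\section{Discussion}

We have shown that Keller's conjecture survives in every dimension $n\geq2$ if common
facets are replaced by common faces of dimension at least $n/3$, so that $K_n$ grows
linearly. The proof uses nothing about a tiling beyond the playability of its product
form. It therefore applies to any packing of $2^n$ words. For instance, consider an
orthonormal basis of $(\mathbb C^2)^{\otimes n}$ made of product vectors. Take as signals
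the unordered pairs of orthogonal lines of $\mathbb C^2$ that occur, and let the action
select a line of the pair. Orthogonality becomes exclusivity, and Lemma~\ref{le:isolated}
provides two basis vectors that are parallel in at least $n/3$ factors and orthogonal in
all the others.

The asymptotic behavior of $K_n/n$ remains to be determined. Our argument gives $1/2$ when
all atoms have two elements, and the ring model shows that this value is optimal for the
mean dimension. The constant $1/3$ comes only from the pigeonhole bound in larger atoms.
A natural next step is to look for an analogue of Theorem~\ref{th:two} that controls
distances in such atoms.

\begin{thebibliography}{99}

\bibitem{BLO}
J.~Barrett, R.~Lorenz, and O.~Oreshkov.
Cyclic quantum causal models.
\emph{Nature Communications}, 12:885, 2021.

\bibitem{BDW}
M.~Borzechowski, J.~Doolittle, and S.~Weber.
A universal construction for unique sink orientations.
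arXiv:2211.06072, 2022.

\bibitem{BHMN}
J.~Brakensiek, M.~Heule, J.~Mackey, and D.~Narv\'aez.
The resolution of Keller's conjecture.
\emph{J. Automated Reasoning}, 66, 2022. arXiv:1910.03740.

\bibitem{CS}
K.~Corr\'adi and S.~Szab\'o.
A combinatorial approach for Keller's conjecture.
\emph{Period. Math. Hungar.}, 21, 1990.

\bibitem{Hajos}
G.~Haj\'os.
\"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem
W\"urfelgitter.
\emph{Math. Z.}, 47:427--467, 1941.

\bibitem{HDC}
B.~Heymann, M.~De~Lara, and J.-P. Chancelier.
Kuhn's equivalence theorem for games in product form.
arXiv:2104.05249, 2021.

\bibitem{Keller}
O.-H. Keller.
\"Uber die l\"uckenlose Erf\"ullung des Raumes mit W\"urfeln.
\emph{J. Reine Angew. Math.}, 163:231--248, 1930.

\bibitem{KP}
A.~P. Kisielewicz and K.~Przes{\l}awski.
Polyboxes, cube tilings and rigidity.
\emph{Discrete Comput. Geom.}, 40:1--30, 2008.

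\bibitem{KB}
R.~Kunjwal and \"A.~Baumeler.
Trading causal order for locality.
\emph{Phys. Rev. Lett.}, 131:120201, 2023.

\bibitem{LS92}
J.~C. Lagarias and P.~W. Shor.
Keller's cube-tiling conjecture is false in high dimensions.
\emph{Bull. Amer. Math. Soc.}, 27:279--283, 1992.

\bibitem{LS94}
J.~C. Lagarias and P.~W. Shor.
Cube-tilings of $\RR^n$ and nonlinear codes.
\emph{Discrete Comput. Geom.}, 11:359--391, 1994.

\bibitem{Mackey}
J.~Mackey.
A cube tiling of dimension eight with no facesharing.
\emph{Discrete Comput. Geom.}, 28:275--279, 2002.

\bibitem{Perron}
O.~Perron.
\"Uber l\"uckenlose Ausf\"ullung des $n$-dimensionalen Raumes durch kongruente
W\"urfel, I and II.
\emph{Math. Z.}, 46:1--26 and 161--180, 1940.

\bibitem{Springer}
T.~A. Springer.
Quadratic forms over fields with a discrete valuation, I.
\emph{Indag. Math.}, 17:352--362, 1955.

\bibitem{SW}
T.~Szab\'o and E.~Welzl.
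Unique sink orientations of cubes.
In \emph{Proc. 42nd IEEE Symposium on Foundations of Computer Science},
pages 547--555, 2001.

\bibitem{Witsenhausen}
H.~S. Witsenhausen.
On information structures, feedback and causality.
\emph{SIAM J. Control}, 9:149--160, 1971.

\bibitem{YQSM}
W.~Yokojima, M.~T. Quintino, A.~Soeda, and M.~Murao.
Consequences of preserving reversibility in quantum superchannels.
\emph{Quantum}, 5:441, 2021.

\end{thebibliography}

\end{document}
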